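\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{The Clar and Fries numbers of fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Clar number and the Fries number of every fullerene graph on $n$ vertices up to an
error $O(\sqrt n)$. They are $\gamma n$ and $2\gamma n$, where $\gamma=1/6$ except for certain nanotubes, for which $\gamma$
is an explicit term of the sequence $1/10, 1/8, 3/22, 1/7,\ldots$ In particular, the Clar number is always at least
$n/10-O(1)$, and this is best possible. We also show that, up to a constant factor, the amount by which the Clar number falls short
of $n/6$ is the number of vertices that must be deleted to make the dual graph $3$-colorable.
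\end{abstract}

\section{Introduction}

{\em Fullerenes} are closed cages of carbon atoms, the first of which was observed by Kroto et al.~\cite{KHBCS}.
They are modeled by {\em fullerene graphs}, the $3$-connected cubic plane graphs whose faces are pentagons and hexagons.
The number of pentagons is always twelve.

A basic problem is to tell from the graph which of the many isomers are stable. One proposed indicator is the least number $b(H)$
of edges whose deletion makes the fullerene graph $H$ bipartite~\cite{DV}. Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS}
proved that $b(H)=O(\sqrt n)$, where $n=|V(H)|$, and Faria, Klein and Stehl\'{\i}k~\cite{FKS} obtained the sharp bound $\sqrt{12n/5}$.
In this respect, every fullerene is within $O(\sqrt n)$ of the hexagonal lattice. We ask whether the same holds for the two classical measures
of aromatic stability, which go back to Fries~\cite{Fries} and Clar~\cite{Clar}.

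Given a perfect matching $M$, a hexagon is {\em $M$-alternating} if three of its edges belong to $M$. The {\em Fries number} $\Fr(H)$ is the largest
number of $M$-alternating hexagons, and the {\em Clar number} $\Cl(H)$ is the largest number of pairwise disjoint $M$-alternating hexagons,
both over all $M$. See~\cite{ZYL} for the use of the Clar number in ranking isomers. A vertex lies on at most two $M$-alternating hexagons, and so
$\Fr(H)\le n/3$ and $\Cl(H)\le n/6$. These are the densities attained by the hexagonal lattice. The general bounds on the Clar number are about a factor of ten apart.
The lower one comes from the proof by Kardo\v{s}, Kr\'al', Mi\v{s}kuf and Sereni~\cite{KKMS} that fullerenes have exponentially many perfect matchings, and the upper one
is due to Zhang and Ye~\cite{ZY}.

\begin{theorem}\label{thm-old}
Every fullerene graph $H$ with $n$ vertices satisfies $(n-380)/61\le \Cl(H)\le (n-12)/6$.
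\end{theorem}

The graphs attaining the upper bound are studied in~\cite{GLZ,Har}. Graver~\cite{Gra} and Hartung~\cite{Har} described good matchings by
periodic patterns interrupted along paths between pentagons, a picture that we use as well. For algorithmic aspects, see~\cite{AA,BB}.

Our first result identifies the obstruction to a large Clar number. Let $H^*$ be the dual triangulation of $H$, and let $t(H)$ be the least size of a set $T$ of faces of $H$
such that $H^*-T$ is $3$-colorable. A fullerene graph is a {\em leapfrog} if some set of its faces partitions its vertices.
All constants implied by the asymptotic notation in this paper are absolute.

\begin{theorem}\label{thm-color}
Every fullerene graph $H$ with $n$ vertices satisfies
$$n-6\,\Cl(H)=\Theta(t(H)).$$
Moreover, $t(H)=\Omega(b(H))$, and if $H$ is a leapfrog, then $t(H)=\Theta(b(H))$.
\end{theorem}

Unlike $b(H)$, the parameter $t(H)$ can be linear in $n$. To say when this happens, make every triangle of $H^*$ equilateral with side $1$.
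The resulting surface $\Sigma$ is flat except for twelve {\em cone points} of angle $5\pi/3$, which correspond to the pentagons.
A simple closed geodesic avoiding the cone points unrolls to a vector of the triangular lattice. In a suitable basis of two unit lattice vectors at angle $\pi/3$,
this vector has coordinates $p\ge q\ge0$. If such a geodesic exists, then $H$ is a {\em $(p,q)$-nanotube}.
If $p\equiv q\pmod 3$, put $\gamma(p,q)=1/6$. Otherwise, let $m$ be the one of the numbers $2p+q$ and $p+2q$ that is congruent to $2$ modulo $3$, and put
$$\gamma(p,q)=\frac16-\frac1{3m}.$$
Our main result determines both indicators for all fullerenes up to $O(\sqrt n)$.

\begin{theorem}\label{thm-main}
Let $H$ be a fullerene graph with $n$ vertices.
\begin{itemize}
\item[(a)] If $H$ is a $(p,q)$-nanotube, then
$$\Cl(H)=\gamma(p,q)\,n+O(p+q)\quad\text{and}\quad \Fr(H)=2\gamma(p,q)\,n+O(p+q).$$
\item[(b)] If $H$ is not a $(p,q)$-nanotube for any $p,q$ with $p+q\le3\sqrt n$, then
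$$\Cl(H)=n/6-O(\sqrt n)\quad\text{and}\quad \Fr(H)=n/3-O(\sqrt n).$$
\end{itemize}
In particular, $\Fr(H)=2\,\Cl(H)+O(\sqrt n)$.
\end{theorem}

\begin{corollary}\label{cor-min}
Every fullerene graph $H$ with $n$ vertices satisfies $\Cl(H)\ge n/10-O(1)$ and $\Fr(H)\ge n/5-O(1)$. Both bounds are attained by $(5,0)$-nanotubes,
and for all other fullerene graphs they improve to $n/8-O(1)$ and $n/4-O(1)$. The possible limits of $\Cl(H)/n$ as $n\to\infty$ are exactly
$1/6$ and the numbers $j/(6j+4)$ for $j=1,2,\ldots$
\end{corollary}

The role of $p-q$ modulo $3$ in the Clar structures of open tubes was observed by Ormsby and King~\cite{OK}. For closed tubes, the value of $\gamma$ also
reflects a parity condition imposed by the caps. Our tools are the perfect matching polytope~\cite{Edm}, the flux of a matching along a tube (cf.\ Sachs, Hansen and Zheng~\cite{SHZ}),
and height functions in the sense of Thurston~\cite{Thu}.

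\section{Proof of Theorem~\ref{thm-color}}

Distances between faces are measured in $H^*$. We identify a set of edges with its characteristic vector, and an edge of $H$ with its dual edge.
For $U\subseteq V(H)$, let $\delta(U)$ be the set of edges leaving $U$. Since $H$ is cubic, $|\delta(U)|\equiv|U|\pmod 2$.
A {\em fractional perfect matching} is a nonnegative vector $x$ on the edges whose sum at each vertex is $1$. By the theorem of Edmonds~\cite{Edm},
such a vector is a convex combination of perfect matchings if and only if $x(\delta(U))\ge1$ for all $U$ of odd size.

Let $T$ be a set of faces, and fix a proper coloring of $H^*-T$ by the elements of $\mathbb{Z}_3$. The neighbors of a face at distance at least $2$ from $T$
alternate between two colors, and so such a face is a hexagon. Let $G$ be the set of faces of color $1$ or $2$ at distance at least $2$ from $T$.
For $f\in G$, let $a_f$ be the vector equal to $1$ on the three edges that $f$ shares with faces of color $0$, to $-1$ on the other three edges of $f$, and to $0$ elsewhere.
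Put
$$x_T=\frac13+\frac16\sum_{f\in G}a_f .$$
This is a fractional perfect matching, and it vanishes on each edge shared by two faces of $G$.

\begin{lemma}\label{lemma-polytope}
The vector $x_T$ is a convex combination of perfect matchings.
\end{lemma}
\begin{proof}
If $|U|$ is odd, then $\delta(U)$ is an edge-disjoint union of cycles of $H^*$ and has an odd number of edges.
Hence it suffices to show that $x_T(C)\ge1$ for every odd cycle $C$ of $H^*$.

Each face on $C$ is incident with two edges of $C$, and so $x_T(C)\ge |V(C)\setminus G|/3$. If $C$ contains a face of $T$, then neither this face nor its two
neighbors on $C$ belong to $G$, and we are done.

Suppose that $C$ avoids $T$, and orient it. Let $\varepsilon_e\in\{1,-1\}$ be the change of color, modulo $3$, along an edge $e$ of $C$.
The sum $\sum_{e}\varepsilon_e$ is odd and divisible by $3$, and thus its absolute value is at least $3$. For a step into a given face $f\in G$ along an edge $e$, the product
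$\varepsilon_ea_f(e)$ does not depend on the neighbor we come from, because changing the color of that neighbor changes the sign of both factors.
For a step out of $f$, the product has the opposite value. Therefore $\sum_e\varepsilon_ea_f(e)=0$ for every $f\in G$, and
$$x_T(C)\ge\Bigl|\sum_{e\in E(C)}\varepsilon_e\,x_T(e)\Bigr|=\frac13\Bigl|\sum_{e\in E(C)}\varepsilon_e\Bigr|\ge1. \qedhere$$
\end{proof}

A set of edges is {\em tame} if $x_T$ is positive on all of them. A face is {\em frozen} if it has color $0$ and its distance from $T$ is at least $3$.
The vector $x_T$ is $1/2$ on the edges of a frozen face and $0$ on the six edges leaving it. Consequently, a frozen face is alternating in every tame set of edges that covers each of its vertices exactly once.
A vertex is {\em remote} if its three faces are at distance at least $4$ from $T$. All but $O(|T|)$ vertices are remote.

\begin{lemma}\label{lemma-count}
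Let $Y$ be a set of remote vertices, and let $M$ be a perfect matching. Suppose that each frozen face equal or adjacent to a face meeting $Y$ is $M$-alternating.
Then $M$ can be changed on these frozen faces so that $Y$ meets at least $|Y|/3$ alternating hexagons, at least $|Y|/6$ of which are pairwise disjoint.
In particular,
$$\Cl(H)\ge n/6-O(|T|)\quad\text{and}\quad\Fr(H)\ge n/3-O(|T|).$$
\end{lemma}
\begin{proof}
The faces of color $0$ are pairwise disjoint. Hence, on each of the given frozen faces, we may let $M$ use the three edges shared with faces of color $1$.
Every vertex of $Y$ then lies on an alternating hexagon of color $0$ and on one of color $1$, which gives the first claim.
For the second, let $M$ be a tame perfect matching, which exists by Lemma~\ref{lemma-polytope}, and let $Y$ consist of all remote vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-color}]
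Lemma~\ref{lemma-count} gives $n-6\,\Cl(H)=O(t(H))$. Conversely, let $Q$ be a set of $\Cl(H)$ disjoint $M$-alternating hexagons, and let $W$ be the set of the $n-6\,\Cl(H)$
vertices that they do not cover. Let $T$ be the set of faces meeting $W$, so that $|T|\le3|W|$. An edge shared by two faces outside $T\cup Q$ has both ends covered by $Q$
but lies on no face of $Q$, and thus it is not in $M$. Since $M$ meets every odd edge cut, $H^*-T-Q$ has no odd cycle. As $Q$ is independent in $H^*$, we get $t(H)\le3|W|$.

Now let $T$ be any set for which $H^*-T$ is properly $3$-colored. Classify the vertices of $H$ lying on no face of $T$ by whether the colors $0,1,2$ appear around them clockwise.
Adjacent vertices fall into different classes. Deleting all edges incident with the vertices of the faces in $T$ shows that $b(H)\le12\,t(H)$.

Finally, suppose that a set $P$ of faces partitions $V(H)$. Every face outside $P$ shares each second edge with a face of $P$, and so $P$ contains all pentagons.
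By~\cite{DV}, the pentagons can be paired by six paths in $H^*$ of total length $b(H)$. Let $T$ consist of the faces on these paths, so that $|T|\le 2b(H)$.
A cycle of $H^*-T-P$ has an even number of pentagons on each side, and the vertices of $H$ on each side are partitioned by faces of $P$. Their number is therefore even, and so is the length of the cycle.
Hence $H^*-T$ is $3$-colorable, and $t(H)\le2b(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

We draw $H$ on $\Sigma$ with its vertices at the centers of the triangles, and we regard its faces as points, namely the vertices of $H^*$.
For a connected set $X\subseteq\Sigma$ containing all cone points, let $T(X)$ be the set of the vertices of all triangles that meet $X$.
Then $T(X)$ is connected in $H^*$ and contains all pentagons. Hence each $2$-connected block of $H^*-T(X)$ is a triangulated disk whose inner vertices have degree six.
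Such a disk is $3$-colorable, and so is $H^*-T(X)$. The results of the previous section therefore apply to $T(X)$.

We use two standard properties of complete surfaces of nonnegative curvature, see~\cite{BBI}. A ball of radius $r$ has area at most $\pi r^2$.
For a point $y$ and a unit speed geodesic $\Gamma$, the function $d(y,\Gamma(s))^2-s^2$ is concave.

\begin{lemma}\label{lemma-diam}
If the diameter $D$ of $\Sigma$ is at least $100\sqrt n$, then $H$ is a $(p,q)$-nanotube with $p+q\le3\sqrt n$.
\end{lemma}
\begin{proof}
Along a shortest path of length $D$ we find the centers of $13$ disjoint open balls of radius $D/24>4\sqrt n$. One of these balls contains no cone point.
The exponential map $\psi$ at its center is then a local isometry from a Euclidean disk $B$ of the same radius to $\Sigma$, and it pulls $H^*$ back to a part of a triangular lattice.
The area of $\Sigma$ is $\sqrt3n/4$. Hence $\psi(u)=\psi(v)$ for some distinct points $u,v$ in the concentric disk $B'$ of radius $\sqrt n$.

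For any such pair, there is an orientation-preserving symmetry $g$ of the lattice such that $g(u)=v$ and $\psi\circ g=\psi$ near $u$. This identity extends to the convex set $B\cap g^{-1}(B)$.
If $g$ were a rotation, then its angle would be at least $\pi/3$, and its center would be within distance $|u-v|\le2\sqrt n$ of $u$. The center would thus lie in $B$,
and $\psi$ would not be locally injective there. So $g$ is a translation, and $\psi$ maps the segment $uv$ to a closed geodesic.

Applying the same conclusion to pairs of points of this segment, we see that the geodesic has the same direction whenever it returns to a point.
Therefore it runs around a simple closed geodesic, of length $\ell\le2\sqrt n$. Since $\ell^2=p^2+pq+q^2\ge\frac34(p+q)^2$, the claim follows.
\end{proof}

From now on, let $H$ be a $(p,q)$-nanotube, and let $\ell=\Theta(p+q)$ be the length of its geodesic. By the Gauss--Bonnet formula, each side of the geodesic contains six cone points.
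Move the geodesic parallel to itself in both directions until it hits a cone point. It sweeps out an open flat cylinder of circumference $\ell$ and some length $L$.
The two components of the complement are the {\em caps}.

\begin{lemma}\label{lemma-cap}
Let $o$ be a cone point on the boundary of a cap. Every point $y$ of the cap is joined to $o$ within the cap by a path of length at most $\ell$. In particular, the cap has area at most $\pi\ell^2$.
\end{lemma}
\begin{proof}
Replace everything outside the cap by a half-infinite cylinder. The new surface has nonnegative curvature, and shortest paths between points of the cap stay in the cap.
Put $r=d(y,o)$, and assume that $r>0$. The angle of the cap at $o$ is $5\pi/3-\pi=2\pi/3$. Hence we can parametrize the boundary $\Gamma$ of the cap by arc length so that $\Gamma(0)=o$ and $\Gamma$ starts at an angle
at most $\pi/3$ from a shortest path to $y$. The right derivative of $d(y,\Gamma(s))^2$ at $0$ is then at most $-r$. Since $\Gamma$ is a limit of closed geodesics,
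$d(y,\Gamma(s))^2-s^2$ is concave. Taking $s=\ell$ gives $r^2-\ell^2\le r^2-r\ell$, that is, $r\le\ell$.
\end{proof}

Let $X$ consist of the two boundary circles, a segment of length $L$ joining them along the cylinder, and the paths given by Lemma~\ref{lemma-cap} for all cone points $y$.
We fix $T=T(X)$ and a $3$-coloring of $H^*-T$. Note that $|T|=O(\ell+L)$, and that only $O(\ell)$ faces of $T$ lie within any bounded distance of the caps.

Put $z=2\gamma(p,q)$, $A=2\ell L/\sqrt3$ and $n_0=n-2A$. Comparing areas, we see that the cylinder contains $A+O(\ell)$ faces and $2A+O(\ell)$ vertices, and that the caps contain $n_0+O(\ell)$ vertices.
By Lemma~\ref{lemma-cap}, $n_0=O(\ell^2)$. Since $1/6-\gamma(p,q)=O(1/\ell)$, we have
\begin{equation}\label{eq-target}
\gamma(p,q)\,n=zA+n_0/6+O(\ell).
\end{equation}

In the next three lemmas we assume that $L\ge K_0\ell$ for a sufficiently large absolute constant $K_0$. The middle of the cylinder then contains a cycle of $H^*$ of length $p+q$ separating the caps.
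Fullerene graphs are cyclically $5$-edge-connected~\cite{Dos}, and so $p+q\ge5$. It follows that $z\ge1/5$.

The {\em level} of a point of the cylinder is its distance from the first boundary circle. We regard the first cap as lying below the cylinder and the second one as lying above it.
Within the cylinder, $H$ is a part of an infinite tube of hexagons. This tube is bipartite; we call its vertices black and white and orient each edge from black to white.
Let $e^+$ and $e^-$ be the faces to the left and to the right of an edge $e$. The edges have three directions, which split them into perfect matchings $E_1,E_2,E_3$ of the infinite tube.

Choose a level between $5$ and $L-5$ that contains no vertex. The {\em flux} of a vector $x$ is
$$\Phi(x)=\sum_e\pm(3x(e)-1),$$
where the sum is over the edges crossing this level, and the sign is positive for the edges directed upwards. If $x$ sums to $1$ at each vertex, then the flux does not depend on the level.
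It is an affine function of $x$. Adding a multiple of $a_f$ does not change the flux, since $a_f$ is a circulation around a hexagon. Thus $\Phi(x_T)=0$.

Let $y_i$ be the increase in level along an edge of $E_i$, and put $m_i=2\sqrt3\,\ell y_i$. The edges have length $1/\sqrt3$ and are perpendicular to unit lattice vectors $u_1,u_2,u_3$ with sum zero.
Hence, up to a common sign, $m_i$ is twice the scalar product of $u_i$ with the vector $(p,q)$. After renumbering,
$$(m_1,m_2,m_3)=\pm(2p+q,\;-p-2q,\;q-p).$$
These numbers have sum zero and are congruent modulo $3$. Exchanging black and white if necessary, we may assume that they are congruent to $0$ or to $1$.
In the first case, put $\Phi_0=0$. In the second case, put $\Phi_0=-2$, and note that $\min_i m_i=-m$ and $\max_i m_i\le2m$.

\begin{lemma}\label{lemma-upper}
Every perfect matching $M$ of $H$ satisfies $\Phi(M)\equiv\Phi_0\pmod6$. Furthermore, $\Cl(H)\le zA+n_0/6+O(\ell)$ and $\Fr(H)\le 2zA+n_0/3+O(\ell)$.
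\end{lemma}
\begin{proof}
Let $N_i$ be the number of edges of $M\cap E_i$ between the levels $5$ and $L-5$. We integrate the flux over these levels. As $y_1+y_2+y_3=0$ and $\Phi(M)=O(\ell)$, we obtain
$\Phi(M)L=3\sum_iy_iN_i+O(\ell)$, or equivalently,
\begin{equation}\label{eq-flux}
\Phi(M)A=m_1N_1+m_2N_2+m_3N_3+O(\ell^2).
\end{equation}
The same computation for $E_i$, on arbitrarily long parts of the infinite tube, shows that $\Phi(E_i)=m_i$.
All integer vectors have the same flux modulo $3$, and so $\Phi(M)\equiv m_1\pmod3$. If $U$ is the set of vertices below the chosen level, then both $|\delta(U)|$ and
$|M\cap\delta(U)|$ have the parity of $|U|$, and so $\Phi(M)$ is even. This proves the first claim.

If $\Phi_0=0$, then $z=1/3$ and the upper bounds are trivial. Otherwise, $\Phi(M)\le-2$ or $\Phi(M)\ge4$. Put $N=\min_iN_i$ and
$R=\sum_i(N_i-N)=A-3N+O(\ell)$. Then
$$-mR\le\sum_im_i(N_i-N)=\sum_im_iN_i\le2mR .$$
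In either case, (\ref{eq-flux}) gives $R\ge2A/m-O(\ell)$, and thus $N\le zA+O(\ell)$.

An alternating hexagon in the cylinder contains one edge of $M$ in each direction. Hence there are at most $2N$ of them between the levels $5$ and $L-5$, and at most $N$ disjoint ones.
The remaining hexagons together cover at most $n_0+O(\ell)$ vertices, each of which lies on at most two alternating hexagons. The bounds follow.
\end{proof}

If $\Phi_0=0$, let $\rho$ be the constant vector $1/3$. Otherwise, let $\rho$ be $1-2z$ on one class $E_i$ with $m_i=-m$, and $z$ on the other two classes; its flux is $-(1-3z)m=-2$.
In both cases, $\rho$ is a fractional perfect matching of the infinite tube with flux $\Phi_0$. Its least entry is $z$, and all its entries are $1/3+O(1/\ell)$.

\begin{lemma}\label{lemma-glue}
For an absolute constant $K_1$, the graph $H$ has a fractional perfect matching $x$ with flux $\Phi_0$ such that
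\begin{itemize}
\item below the level $20$ and above the level $L-20$, the vector $x$ coincides with a tame set of edges, and
\item between the levels $K_1$ and $L-K_1$, it coincides with $\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
We construct $x$ on the lower half of $H$; the upper half is symmetric. By Lemma~\ref{lemma-polytope}, some convex combination of tame perfect matchings has flux $0$.
By Lemma~\ref{lemma-upper}, two of these matchings satisfy $\Phi(M')\le\Phi_0\le\Phi(M'')$.

Cut $H$ at a level close to $L/2$ and keep the lower part, with the cut edges dangling. There, the symmetric difference of $M'$ and $M''$ consists of
cycles and of paths with two dangling edges. Switch them one at a time, starting with $M'$. Each switch changes the flux by $0$ or $\pm6$.
At some moment we thus have a set $M\subseteq M'\cup M''$ with flux $\Phi_0$. This set is tame, and it covers each vertex of the lower part exactly once.

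The vector $M-\rho$ has sum zero at each vertex and carries no net flow along the cylinder. Hence there is a function $h$ on the faces between the levels $5$ and $L/2-5$ such that
$$M(e)-\rho(e)=h(e^+)-h(e^-).$$
We claim that $h$ varies by only $O(1)$ between the levels $10$ and $25$. On the edges whose two faces are at distance at least $4$ from $T$, the vector $M-x_T$ is a combination
of unit circulations around frozen faces with coefficients $\pm1/2$. Likewise, $x_T-1/3$ is a combination of unit circulations around faces of $G$ with coefficients $\pm1/6$.
On these edges we therefore have $M(e)-1/3=g(e^+)-g(e^-)$ for a function $g$ with $|g|\le1/2$.

Any two faces between the levels $10$ and $25$ are joined by a path in $H^*$ of length $O(\ell)$ that stays between the levels $5$ and $30$ and has only $O(1)$ faces at distance less than $4$ from $T$.
Along this path, the signed sum of $M(e)-1/3$ telescopes to $O(1)$, and the signed sum of $\rho(e)-1/3$ is $O(\ell)\cdot O(1/\ell)$. This proves the claim.
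After adding a constant to $h$, we have $|h|\le K$ between the levels $10$ and $25$, where $K$ is an absolute constant independent of $K_0$.

For a face $f$ at level $s$, put
$$\varphi(f)=\max\{0,\;K-(s-25)/5\},\qquad h'(f)=\max\{-\varphi(f),\,\min\{h(f),\varphi(f)\}\}.$$
The inequalities $k(e^+)-k(e^-)\ge-\rho(e)$ hold for $k=h$ because $M\ge0$. They hold for $k=\pm\varphi$ because $\rho\ge1/5$ and the levels of adjacent faces differ by at most $1$.
They are preserved by pointwise maxima and minima, and so they hold for $k=h'$. Hence $x(e)=\rho(e)+h'(e^+)-h'(e^-)$ is nonnegative, sums to $1$ at each vertex, and has flux $\Phi_0$.
Since $h'=h$ between the levels $10$ and $25$, we can use $M$ in place of $x$ everywhere below the level $20$. Since $h'=0$ above the level $25+5K$, we can continue $x$ upwards by $\rho$.
We take $K_1=30+5K$.
\end{proof}

\begin{lemma}\label{lemma-lower}
We have $\Cl(H)\ge zA+n_0/6-O(\ell)$ and $\Fr(H)\ge 2zA+n_0/3-O(\ell)$.
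\end{lemma}
\begin{proof}
Take $x$ from Lemma~\ref{lemma-glue}, and unroll the part of the cylinder between the levels $5$ and $L-5$ to an infinite strip in the plane.
There is a function $k$ on the faces of the strip such that $x(e)-E_1(e)=k(e^+)-k(e^-)$. One turn around the cylinder changes $k$ by $\pm(\Phi_0-m_1)/3$, which is an integer.
For $\theta\in[0,1)$, the formula
$$M_\theta(e)=E_1(e)+\lfloor k(e^+)+\theta\rfloor-\lfloor k(e^-)+\theta\rfloor$$
thus defines an integer vector on this part of the cylinder, with sum $1$ at each vertex. Since $|M_\theta(e)-x(e)|<1$, this vector is nonnegative and agrees with $x$ wherever $x$ is an integer.
Extended by $x$, it is a perfect matching of $H$.

Choose $\theta$ uniformly at random. Let $f$ be one of the $A-O(\ell)$ hexagons on whose edges $x=\rho$, and let $\xi$ be the fractional part of $k(f)+\theta$.
An edge with $e^+=f$ belongs to $M_\theta$ exactly when $\xi<\rho(e)$, and an edge with $e^-=f$ belongs to it exactly when $\xi\ge1-\rho(e)$.
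Each of these two triples of edges contains all three directions. So with probability $z$ the first triple lies in $M_\theta$, in which case we call $f$ {\em positive},
and with probability $z$ the second one does. Positive hexagons are pairwise disjoint, since the edge of $M_\theta$ at a common vertex would have two faces on its left.
Hence some $\theta$ gives at least $zA-O(\ell)$ disjoint alternating hexagons in the middle of the cylinder, and some $\theta$ gives at least $2zA-O(\ell)$ alternating hexagons there.

For every $\theta$, the matching $M_\theta$ is tame below the level $20$ and above the level $L-20$. Apply Lemma~\ref{lemma-count} to the set $Y$ of remote vertices in the caps, which has size
$n_0-O(\ell)$. This does not affect the middle of the cylinder, and it supplies the remaining hexagons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $L\ge K_0\ell$, then (a) follows from (\ref{eq-target}) and Lemmas~\ref{lemma-upper} and~\ref{lemma-lower}.
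If $L<K_0\ell$, then $|T|=O(\ell)$ and $n=O(\ell^2)$. In that case $\gamma(p,q)\,n=n/6-O(\ell)$, and (a) follows from Lemma~\ref{lemma-count} and the trivial upper bounds.

In (b), the diameter of $\Sigma$ is less than $100\sqrt n$ by Lemma~\ref{lemma-diam}. Let $X$ be the union of shortest paths from one cone point to the other eleven.
Then $|T(X)|=O(\sqrt n)$, and Lemma~\ref{lemma-count} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-min}]
We may assume that $n$ is large. If $m=3j+2$, then $\gamma(p,q)=j/(6j+4)$. A nanotube with $m\le8$ has $p+q\le8$, and so its error term is $O(1)$ and $L\ge K_0\ell$.
Hence $p+q\ge5$, which leaves only $m=8$, and $m=5$ with $(p,q)=(5,0)$. For all other fullerene graphs, Theorem~\ref{thm-main} gives $\Cl(H)\ge3n/22-O(\sqrt n)\ge n/8$, and similarly $\Fr(H)\ge n/4$.
The theorem also shows that no limits other than the listed ones occur.

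To see that all of them occur, it suffices to have arbitrarily long $(p,0)$-nanotubes for every $p\ge5$, and thus to construct a cap. For $p=5$, take a pentagon surrounded by five pentagons.
For $p\ge6$, surround a pentagon by four pentagons and one hexagon, and add further rings of hexagons. These rings have lengths $6,7,\ldots$, and each has exactly one face with a single
neighbor in the previous ring. In the ring of length $p$, make this face a pentagon. All subsequent rings of hexagons have length $p$ and form a $(p,0)$-tube.
\end{proof}

The order of the error term for the Clar number cannot be improved. The icosahedral fullerenes with $n=60k^2$ vertices considered in~\cite{DV} have $b(H)=\sqrt{12n/5}$, and so
$n/6-\Cl(H)=\Omega(\sqrt n)$ by Theorem~\ref{thm-color}. Their closed geodesics unroll to vectors of the lattice spanned by $(k,k)$ and $(-k,2k)$, and so the main term in Theorem~\ref{thm-main} is $n/6$.
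Our argument does not give the best multiplicative constant in the error term. It would be interesting to find it, for instance for leapfrog fullerenes, as was done for $b(H)$ in~\cite{FKS}.

\end{document}
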